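\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Uniform bundles on Fano manifolds of large index]{The splitting threshold for uniform vector bundles on Fano manifolds of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\P^N$ be a Fano $n$-fold of Picard number one whose lines through a general point form a family of dimension at least $11n/12$. We prove that every uniform vector bundle on $X$ of rank smaller than $n$ splits. No cohomological assumption is made, and the bound on the rank is optimal for every such $X$. In particular, the splitting threshold of any smooth hypersurface of degree $d$ and dimension $n\geq 12d$ is $n-1$.
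\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vector bundle on a variety $X$ covered by lines is {\it uniform} if its splitting type is the same on all of them. The {\it splitting threshold} $u(X)$ is the largest integer such that all uniform bundles of rank at most $u(X)$ are sums of line bundles. By Sato's theorem \cite{S}, $u(\P^n)=n-1$.

Mu\~noz, Occhetta and Sol\'a Conde \cite[Thm.~3.1]{MOS} treated Fano manifolds of Picard number one with an unsplit covering family $\cM$ of rational curves. Let $\cM_x$ be the family of curves through $x$. They showed that $u(X)\geq r$ if $r\leq\dim\cM_x$ and $H^{2s}(\cM_x)$ is one-dimensional for all $s\leq r/2$ and all $x$. Pan \cite{P}, Du, Fang and Gao \cite{DFG}, and Fang, Li and Li \cite{FLL1} refined this method and applied it to many rational homogeneous spaces. These criteria rest on the constancy of morphisms from $\cM_x$ to Grassmannians. They cannot reach ranks above $\dim\cM_x$, since $\cM_x$ maps onto the projective space of its own dimension. On odd-dimensional quadrics one more rank was gained in \cite{FLL2}, by the Chern polynomial method of \cite{EHS}. On $\P^n$, Du, Gao and Zhang \cite{DGZ} recently proved Ellia's conjecture, which bounds the multiplicities of the splitting type instead of the rank.

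Here we remove both the cohomological hypothesis and the restriction $r\leq\dim\cM_x$ for manifolds with many lines. We show that $u(X)=\dim X-1$ as soon as $\dim\cM_x\geq\frac{11}{12}\dim X$ (Theorem \ref{thm:main}). On the way we extend the criterion of \cite{MOS}, in its original generality, to bundles of arbitrary rank (Theorem \ref{thm:mult}).

The proof goes as follows. We first check that $X$ is a complete intersection, as expected from Hartshorne's conjecture (cf.\ \cite{IR}). An identity for Chern forms due to Carlson, Green and Griffiths \cite{CGG} then shows that only two or three degrees occur in the splitting type of a minimal counterexample $E$. With two degrees, we compare the subvarieties swept out by chains of extremal sections of $E$ and of $E^\vee$, and find that one multiplicity is small. In both cases the Chern classes of $E$ can then be computed. This leaves only the Chern classes of instanton bundles. We exclude these by producing a quadric through $X$ that is degenerate on every tangent space of $X$.

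\section{Conventions and definitions}

We work over $\C$, and cohomology has rational coefficients. We write $\P(E)$ for the Grothendieck projectivization and $\P_*(E)=\P(E^\vee)$ for the space of lines in $E$.

Throughout, $X$ is a Fano manifold of Picard number one and dimension $n\geq2$, and $H$ is the class of the ample generator $\cO(1)$. We fix an unsplit covering family $\cM$ of rational curves, with universal family $p_2:\cU\to\cM$ and evaluation $p_1:\cU\to X$. We set $\cM_x=p_1^{-1}(x)$. For general $x$ it is smooth of dimension $p=-K_X\cdot\ell-2$, where $\ell\in\cM$. We use the following facts freely.
\begin{itemize}
\item Any two points are joined by a chain of curves of $\cM$, and a general curve avoids a given subset of codimension two \cite[IV.4, II.3.7]{K}.
\item A bundle of type $(a,\dots,a)$ on all curves of $\cM$ is a sum of copies of one line bundle \cite[Prop.~1.2]{AW}.
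\item By Kodaira vanishing $H^1(X,\cO(j))=0$ for all $j$, so extensions of split bundles split.
\end{itemize}

Let $E$ be uniform with respect to $\cM$, and let $m_a$ be the multiplicity of $\cO(a)$ in its splitting type. The summands of degree at least $a$ form a subbundle $F^a\subset p_1^*E$, with quotient $Q^a$. Along a general fiber $\ell$ of $p_2$ we have $T_{\cU/X}|_\ell\cong\cO(-1)^{\oplus p}$. For degree reasons, the second fundamental forms $T_{\cU/X}\otimes F^a\to Q^a$ therefore factor through maps
$$\theta:T_{\cU/X}\otimes F^a/F^{a+1}\longrightarrow F^{a-1}/F^a,$$
and these are given by constant matrices along $\ell$. This is the usual Grauert--M\"ulich argument. On a general $\cM_x$ the $F^a$ filter the trivial bundle $E_x\otimes\cO$, and flatness gives $\theta\wedge\theta=0$.

\section{Splitting criteria for uniform bundles}

\begin{thm}\label{thm:main}
Let $X\subset\P^N$ be a Fano manifold of Picard number one and dimension $n$, and let $\cM$ be a covering family of lines with $\dim\cM_x\geq\frac{11}{12}n$ for general $x$. Then every uniform vector bundle of rank smaller than $n$ is a direct sum of line bundles, and there are unsplit uniform bundles of rank $n$. That is, $u(X)=n-1$.
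\end{thm}

\begin{rem}
{\rm Some lower bound on $\dim\cM_x/n$ is needed. On the six-dimensional quadric this ratio is $2/3$, and the spinor bundles are uniform and unsplit of rank four. We do not expect the constant $11/12$ to be optimal, and we do not know whether $\dim\cM_x>2n/3$ suffices.}
\end{rem}

For a complete intersection of multidegree $(d_1,\dots,d_c)$ one has $p=n-1-\sum(d_i-1)$. Hence:

\begin{cor}
Let $X$ be any smooth complete intersection of multidegree $(d_1,\dots,d_c)$ and dimension $n\geq12\big(1+\sum(d_i-1)\big)$. Then $u(X)=n-1$.
\end{cor}

Our starting point holds for any unsplit covering family. Taking $e=\rk E$ gives the criterion of \cite{MOS}, with the hypothesis imposed only at a general point.

\begin{thm}\label{thm:mult}
Let $1\leq e\leq p$, and assume that $\dim H^{2s}(\cM_x)=1$ for $0\leq s\leq e/2$ and general $x$. Let $E$ be a uniform bundle, of any rank, such that $m_a+m_{a-1}\leq e$ whenever both terms are nonzero. Then $E$ splits.
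\end{thm}

\begin{proof}
On $\cM_x$, two nonzero effective classes of total codimension at most $e$ have nonzero product, since one of them is a multiple of a power of an ample class.

Let $i_a$ and $j_a$ be the largest indices of nonzero Chern classes of $F^a|_{\cM_x}$ and $Q^a|_{\cM_x}$. These classes are effective up to sign, because $(F^a)^\vee$ and $Q^a$ are globally generated on $\cM_x$. If $F^a$ is not a constant subbundle there, then $i_a,j_a\geq1$, and $c(F^a)c(Q^a)=1$ gives $c_{i_a}(F^a)c_{j_a}(Q^a)=0$. Together with Lemma \ref{lem:cgg} below, this yields
\begin{equation}\label{eq:step}
1\leq i_a\leq m_a,\qquad 1\leq j_a\leq m_{a-1},\qquad i_a+j_a>e,
\end{equation}
against the hypothesis. So each $F^a$ is constant on the general $\cM_x$, and defines a saturated subsheaf of $E$. By Lemma \ref{lem:descent} these subsheaves are subbundles, and the successive quotients have constant splitting type. Thus $E$ splits.
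\end{proof}

\begin{lem}\label{lem:descent}
Let $E$ be a vector bundle on $X$ and $E'\subset E$ a saturated subsheaf of rank $j$. Assume that for every $\ell\in\cM$ the sum of the $j$ largest degrees of $E|_\ell$ is at most $c_1(E')\cdot\ell$. Then $E'$ is a subbundle, and $E'|_\ell$ is a direct summand of $E|_\ell$ with those $j$ degrees.
\end{lem}

\begin{proof}
The inclusion gives a nonzero section of $\bigwedge^jE\otimes(\det E')^{-1}$. This bundle has no positive summand on any $\ell$, so on each $\ell$ the section vanishes identically or nowhere. By chain connectedness it vanishes nowhere. Hence $E'$ is a subbundle, and it has the largest possible degree on every $\ell$.
\end{proof}

The next identity is the one found in \cite{CGG} for variations of Hodge structure.

\begin{lem}\label{lem:cgg}
On a general $\cM_x$ we have $c_i(F^a)\,c_j(Q^{a+1})=0$ for $i+j>m_a$.
\end{lem}

\begin{proof}
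A Hermitian metric on $E_x$ splits $E_x\otimes\cO$ orthogonally into smooth bundles $V_a\cong F^a/F^{a+1}$. The curvatures of $F^a$ and $Q^{a+1}$ are both supported on the block $V_a$. Up to constants they are $\Theta_1=\theta^*\wedge\theta$ and $\Theta_2=\theta\wedge\theta^*$ there. Since $\theta\wedge\theta=0$, we have $\Theta_1\Theta_2=0$. So
$$\det(1+s\Theta_1)\det(1+t\Theta_2)=\det(1+s\Theta_1+t\Theta_2),$$
which has degree at most $m_a$ in $(s,t)$.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{thm:main}, and we set
$$q=n-1-p,\qquad\text{so that}\qquad p\geq11(q+1).$$
A {\it minimal bundle} is an unsplit uniform bundle of the least possible rank $r$, provided that $r<n$. Duals and twists of minimal bundles are minimal. A minimal bundle has no subsheaf $0\neq E'\neq E$ as in Lemma \ref{lem:descent}, since $E'$ and $E/E'$ would be uniform of smaller rank, hence split.

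\begin{proof}[Proof of Theorem \ref{thm:main}]
A finite linear projection $\pi:X\to\P^n$ maps lines isomorphically onto lines. So $\pi^*T_{\P^n}(-1)$ is uniform of type $(1,0,\dots,0)$. It is unsplit, since its total Chern class is $(1-H)^{-1}\neq1+H$. (Compare the examples in \cite{FZ}.)

It remains to exclude minimal bundles. If $q=0$, then $\cM_x=\P^{n-1}$ and Theorem \ref{thm:mult} applies. So let $q\geq1$ and let $E$ be minimal, of rank $r\leq p+q$. By Proposition \ref{prop:ci}, $X$ and the general $\cM_x$ are complete intersections, so we may take $e=p-1$ in the proof of Theorem \ref{thm:mult}. By minimality no proper nonzero $F^a$ is constant on $\cM_x$, so each of them satisfies (\ref{eq:step}). In particular the degrees of $E$ are consecutive integers.

Suppose that at least three degrees occur, and let $a$ be neither the largest nor the smallest. If $m_a\leq p-2$, we claim that $i_a+j_{a+1}\leq m_a$. Otherwise choose $i\leq i_a$ and $j\leq j_{a+1}$ with $i+j=m_a+1\leq e$. The classes $c_i(F^a)$ and $c_j(Q^{a+1})$ are nonzero, because the degeneracy loci of a globally generated bundle are nested. So their product is nonzero, against Lemma \ref{lem:cgg}.

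If $m_a\leq p-2$ held for all such $a$, we would get $r\geq\sum(i_a+j_a)\geq2p$, which is false. Hence, after a twist, $0$ is an interior degree with $m_0\geq p-1$. The other multiplicities add up to at most $q+1<p$. By (\ref{eq:step}), the only other degrees are $\pm1$.

So, up to a twist, $E$ has either two consecutive degrees, or the degrees $1,0,-1$ with $m_1+m_{-1}\leq q+1$. These cases are excluded in Propositions \ref{prop:two} and \ref{prop:three}.
\end{proof}

\section{Chern classes and equations}

In the rest of the paper $q\geq1$ and $x$ is a general point. The lines through $x$ form a smooth subvariety $C\subset\P_*(T_xX)=\P^{n-1}$ of pure codimension $q$. As $2p\geq n-1$, it is irreducible, so $C=\cM_x$, and it is nondegenerate \cite[Thm.~2.5]{Hw}. As $3p>2(n-3)$, its secant variety is $\P^{n-1}$ by Zak's theorem on linear normality \cite{Z}.

Recall from \cite{FH} that the secant and tangent varieties of a smooth $m$-fold coincide, unless their dimensions are $2m+1$ and $2m$. So the tangent variety of $C$ is also $\P^{n-1}$. Consequently the second fundamental form of $C$ at a general point is surjective. We denote by $L$ the hyperplane class of $C$.

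Let $\xi=p_1^*H$, let $\sigma$ be the Pl\"ucker class, and let $\eta=\sigma-\xi$. Then $\xi$ and $\eta$ are the Chern roots of $p_{2*}p_1^*\cO(1)$, and they restrict to $0$ and $L$ on $C$. We have $H^*(\cU)=H^*(\cM)\oplus(\xi-\eta)H^*(\cM)$. Let $\tau$ be the involution that fixes $H^*(\cM)$ and exchanges $\xi$ and $\eta$.

For a bundle $E$ on $X$ put $W(E)=p_{2!}\,p_1^*E(-1)\in K(\cM)$; on $\P^n$ this class is also the main tool of \cite{DGZ}. Riemann--Roch for $p_2$ reads
\begin{equation}\label{eq:rr}
\ch(E)-\tau\ch(E)=(e^\xi-e^\eta)\ch W(E).
\end{equation}
For a $K$-class $G$ we write $P_G(T)=\sum c_i(G)T^{\rk G-i}$. Then $P_{W(\cO(d))}=\Pi_d$, where $\Pi_0=1$ and, for $d>0$,
$$\Pi_d=\prod_{i+j=d-1}(T+i\xi+j\eta),\qquad
\Pi_{-d}=\prod_{i+j=d-1}\big(T-(i+1)\xi-(j+1)\eta\big)^{-1}.$$
Here $i,j\geq0$. All the linear factors are distinct. For every $d\in\Z$ we have $\Pi_d(T+\xi)/\Pi_d(T+\eta)=(T+d\xi)/(T+d\eta)$.

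\begin{lem}\label{lem:chern}
Let $E$ be a vector bundle with $W(E)=W_1-W_2$, where the $W_i$ are vector bundles whose ranks add up to $w\leq2q$. Assume that $H^{2i}(X)=\Q H^i$ for $i\leq3w+1$. Then $\ch(E)=\sum_{d\in\Z}n_de^{dH}$ for some integers $n_d$, almost all zero.

Moreover, put $P_i=P_{W_i}$ and write $\prod\Pi_d^{n_d}=R_1/R_2$ in lowest terms, with $R_i$ monic. Then $P_1R_2=P_2R_1$, and $R_i|_C$ divides $P_i|_C$.
\end{lem}

\begin{proof}
For monic Laurent series in $T^{-1}$, we write $\equiv$ if their ratio is $1+O(T^{-3w-1})$. Let $f(H)$ be the truncation of $\ch(E)$ in degrees at most $3w+1$. Regard $\xi,\eta$ as variables. Let $\varphi(T,\xi)$ and $U(T)$ be the formal Chern series attached to the characters $f(\xi)$ and $(f(\xi)-f(\eta))/(e^\xi-e^\eta)$. Then
\begin{equation}\label{eq:shift}
\varphi(T,\xi)/\varphi(T,\eta)=U(T+\xi)/U(T+\eta).
\end{equation}
Multiplication by $\xi-\eta$ is injective on $H^*(\cM)$, so (\ref{eq:rr}) gives $P_1\equiv UP_2$ over $H^*(\cU)$.

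The projection $\pi$ induces a map $\iota$ from $\cU$ to the point-line flag variety of $\P^n$. The cohomology of the latter agrees with $\Q[\xi,\eta]$ in degrees smaller than $n$. The push-forward $\iota_*$ is $\Q[\xi,\eta]$-linear and raises degrees by $q$. For $\gamma\in H^{2j}(\cU)$ with $j\leq p$, the coefficient of $\eta^{j+q}$ in $\iota_*\gamma$ is
$$\int_\cU\gamma\,\xi^n\eta^{p-j}=\deg X\int_C\gamma\,L^{p-j}.$$
Hence $\bar P_i=\iota_*P_i/\iota_*1$ is a monic polynomial over the field $\Q(\xi,\eta)$, and it can be specialized at $\xi=0$. With $\eta=L$, this specialization is $P_i|_C$, because $H^{2j}(C)=\Q L^j$ for $j\leq w$ by the Barth--Larsen theorem \cite[Thm.~3.2.1]{L}. As $3w\leq p$, we get $U\equiv\bar U:=\bar P_1/\bar P_2$.

Setting $\xi=0$ in (\ref{eq:shift}) gives $T^{-\rk E}\varphi(T,\eta)\equiv g(T,\eta)$, where $g$ is a quotient of two monic forms of degree $w$. Thus
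$$g(T,\xi)/g(T,\eta)\equiv\bar U(T+\xi)/\bar U(T+\eta).$$
After clearing denominators, both sides are monic polynomials of degree $3w$ in $T$. So this congruence is an equality.

Write $g(T,\xi)=\prod_{\alpha\in\C}(T+\alpha\xi)^{n_\alpha}$. The divisor of $\bar U(T+\xi)/\bar U(T+\eta)$ has degree zero on each coset of $\Z(\xi-\eta)$. If $\alpha\notin\Z$, the coset of $-\alpha\xi$ contains no other multiple of $\xi$ and no multiple of $\eta$, so $n_\alpha=0$. Now $\bar U/\prod\Pi_d^{n_d}$ is a periodic rational function of $T$, hence equals $1$. So $R_i$ divides $\bar P_i$, and therefore $R_i|_C$ divides $P_i|_C$. Also $P_1R_2\equiv P_2R_1$, and this is an equality because both sides have degree at most $w$.

Adjust $n_0$ so that $\sum n_d=\rk E$, and put $\gamma=\ch(E)-\sum n_de^{dH}$. By (\ref{eq:rr}) and the last equality, $p_1^*\gamma$ is $\tau$-invariant, so it comes from $\cM$. Consider the spaces of chains $Y_0=\{x\}$ and $Y_{i+1}=(Y_i\times_X\cU)\times_\cM\cU$, with their endpoint maps to $X$. By induction $\gamma$ pulls back to zero on each $Y_i$. Some $Y_i$ surjects onto $X$, so $\gamma=0$.
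\end{proof}

\begin{prop}\label{prop:ci}
The manifold $X$ is a complete intersection.
\end{prop}

\begin{proof}
The second fundamental form $II$ of $X$ at $x$ vanishes on $C$. A general $v\in T_xX$ is a sum $y+y'$ of two points of the cone over $C$. Then $II(v,\cdot)$ kills the intersection of the affine tangent spaces to $C$ at $y$ and $y'$, so it has rank at most $2q$. The tangent variety of $X$ therefore has dimension at most $n+2q<2n$, and equals the secant variety. After an isomorphic projection we may assume that $X\subset\P^{n+c}$ is nondegenerate, with $c\leq2q$.

By Barth--Larsen, $H^{2i}(X)=\Q H^i$ for $i\leq3q+1$. The twisted normal bundle $N_X(-1)$ is globally generated and has degree $q$ on lines. By Lemma \ref{lem:nef} below, $N_X=\bigoplus\cO(d_i)$.

We conclude in the manner of Faltings \cite{F}. Since $H^1(S^mN_X^\vee(d_i))=0$ for all $m$, the section of $N_X^\vee(d_i)$ given by the $i$-th summand lifts to the formal neighborhood of $X$. By \cite{HM}, sections of $\cO(d_i)$ on this neighborhood are polynomials. We obtain $c$ equations whose zero scheme is connected and has $X$ as a connected component, so it is $X$. Complete intersections are linearly normal, so the projection was an isomorphism on the linear span of $X$.
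\end{proof}

\begin{lem}\label{lem:nef}
Assume that $H^{2i}(X)=\Q H^i$ for $i\leq3q+1$. Then every nef bundle $G$ of rank $g\leq2q$, with $c_1(G)=\delta H$ and $\delta\leq q$, splits.
\end{lem}

\begin{proof}
We use induction on $g$, and assume $g\geq2$. Let $\zeta$ be the tautological class of $\P(G)$. Then $-K_{\P(G)}=g\zeta+(p+2-\delta)H$ is ample. The second extremal ray is spanned by a rational curve of anticanonical degree at most $n+g<2(p+2-\delta)$. This curve must have $H$-degree one. After a twist, which does not increase $\delta$, we may therefore assume that $\zeta$ is nef and vanishes on this ray. Then $\zeta$ is the pull-back of an ample class by the contraction of the ray. Let $Z$ be the union of the contracted curves. By the Ionescu--Wi\'sniewski inequality \cite[Thm.~1.1]{W}, the components of the nontrivial fibers have dimension at least $p+1-q\geq g$.

The class $W(G)$ is a vector bundle of rank $\delta$. Lemma \ref{lem:chern} applies with $R_2=1$, so $dn_d\geq0$ for all $d$ and $\sum dn_d=\delta$. The identity
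$$c(G)\prod_{d<0}(1+dH)^{-n_d}=\prod_{d>0}(1+dH)^{n_d}$$
has degree at most $3q<n$, so it is an identity of polynomials. Hence $n_d=0$ for $d<0$, and $G$ has Chern roots $e_iH$ with integers $e_i\geq0$. Let $z$ be the number of $e_i$ that vanish. Restricting the relation $\prod(\zeta-e_iH)=0$ to a nontrivial fiber gives $z\geq1$.

The Chern roots of $W(G)|_C$ are the $jL$ with $0\leq j<e_i$, so $c_{\delta-g+z}(W(G)|_C)\neq0$. Compose the evaluation $W(G)|_C\to G_x\otimes\cO_C$ with any quotient of $G_x$ of dimension $g-z+1$. The result cannot be everywhere surjective, since its kernel would have rank $\delta-g+z-1$. So some nonzero functional on that quotient kills the positive part of $G|_\ell$, for some line $\ell\ni x$. It extends to a surjection $G|_\ell\to\cO$ and gives a point of $Z$. Thus $Z\cap\P(G_x)$ meets every linear subspace of dimension $g-z$. It follows that $Z$ has a component $Z'$ of dimension at least $n+z-1$.

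Let $\nu$ be the dimension of the image of $Z'$ under the contraction, and $f\geq g$ the dimension of its general fiber. If $\nu\geq z$, multiply $\prod(\zeta-e_iH)=0$ by $\zeta^{\nu-z}H^{f-g+z}[Z']$. This gives $\zeta^\nu H^f[Z']=0$, which is false. So $\nu<z$ and $f\geq n$.

Hence $G$ has a trivial quotient on a finite cover of $X$. Harder--Narasimhan filtrations commute with finite pull-back, so $G^\vee$ has a nonzero saturated subsheaf of nonnegative degree. By Lemma \ref{lem:descent} it is a subbundle, trivial on all lines, hence trivial. We get a surjection $\lambda:G\to\cO$. As $\zeta$ is semiample, some $s\in H^0(S^mG)$ has $\lambda^m(s)=1$. Contracting $s$ with $\lambda^{m-1}$ splits $\lambda$, and we conclude by induction.
\end{proof}

We replace $\P^N$ by the span of $X$, and fix equations $f_1,\dots,f_c$ of degrees $d_i\geq2$. Let $f_{ij}$ be the term of degree $j$ in the Taylor expansion of $f_i$ at $x$. Then $C\subset\P^{n-1}$ is the complete intersection of the $q$ forms $f_{ij}$ with $2\leq j\leq d_i$. By the Lefschetz theorem, the cohomological hypothesis of Lemma \ref{lem:chern} now holds for every $w\leq2q$.

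\section{Uniform bundles of rank smaller than the dimension}

Let $E$ be a minimal bundle, twisted so that its smallest degree is $-1$. Put $F=F^0$ and $Q=Q^0$. Let $Z_x$ be the image of $\P_*(F|_C)\to\P_*(E_x)$. The fiber over a general $v\in Z_x$ is a smooth subvariety
$$B=B_v=\{y\in C:\ v\in F_y\},$$
of pure codimension $b=\dim Z_x-\rk F+1\leq\rk Q$. A secant argument like the next one is used on $\P^n$ in \cite[\S7]{DGZ}.

\begin{lem}\label{lem:linear}
If $b\leq2q$, then $b=\rk Q$ and the top Chern class of $Q|_C$ is nonzero.
\end{lem}

\begin{proof}
For general $v,v'\in Z_x$ the varieties $B_v$ and $B_{v'}$ meet in $\P^{n-1}$, since $2(p-b)\geq n-1$. So the line through $v$ and $v'$ lies in $Z_x$, and $Z_x$ is linear. These linear spaces define a saturated subsheaf $E'\subset E$.

By generic smoothness, $p_1^*E'/F$ is generically the image of $\theta$ in $Q$. On a general line $\theta$ is constant, so $E'|_\ell$ is an extension of $\cO(-1)^{\oplus b}$ by $F|_\ell$. Thus $E'$ is as in Lemma \ref{lem:descent}, and $E'=E$ by minimality. Hence $b=\rk Q$, and $B$ is the zero locus of a general section of $Q|_C$ coming from $E_x$.
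\end{proof}

\begin{lem}\label{lem:monad}
Assume that the degrees of $E$ lie in $\{1,0,-1\}$ and that $m_1+m_{-1}\leq2q$. Then Lemma \ref{lem:chern} applies with $p_2^*W_1=F^1(-\xi)$ and $p_2^*W_2=Q(-\eta)$, and $\mu_d:=-n_d\geq0$ for all $d\neq0$. Thus
$$c(E)=\prod_{d\neq0}(1+dH)^{-\mu_d},\qquad R_1=\prod_{d<0}\Pi_d^{-\mu_d},\qquad R_2=\prod_{d>0}\Pi_d^{\mu_d}.$$
Moreover $F^1|_C$ and $Q|_C$ have nonzero top Chern classes.
\end{lem}

\begin{proof}
The bundles $W_1$ and $W_2$ are the direct images $R^0$ and $R^1$ of $p_1^*E(-1)$. The last assertion is Lemma \ref{lem:linear}, applied to $E$ and, if $m_1>0$, to $E^\vee$. It says that $T$ does not divide $P_1|_C$ and that $T-L$ does not divide $P_2|_C$. But $T$ divides $\Pi_d|_C$ for $d>0$, and $T-L$ divides $\Pi_d^{-1}|_C$ for $d<0$. So no $n_d$ with $d\neq0$ is positive.
\end{proof}

\subsection{Bundles with two degrees}

\begin{prop}\label{prop:two}
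There is no minimal bundle with degrees $0$ and $-1$ only.
\end{prop}

\begin{proof}
Let $E$ be one. Then $E^\vee(-1)$ is another, with $(F,Q)$ replaced on $C$ by $(Q^\vee,F^\vee)$. We mark the corresponding objects with a prime. We may assume $b\leq b'$, and we have $b+b'\leq r\leq p+q$.

It suffices to prove that $b\leq2q$. Indeed, then $m_{-1}=b$ by Lemma \ref{lem:linear}, and Lemma \ref{lem:monad} applies with $R_1=1$ and $\deg R_2=m_{-1}>0$. So $c(E)=\prod_{d>0}(1+dH)^{-\mu_d}$ with some $\mu_d>0$. This gives $c_n(E)\neq0$, contradicting $r<n$.

We shall use the following remark.
\begin{itemize}
\item[$(*)$] A nonconstant rational function $f(L)\equiv1\pmod{L^m}$ has at least $m$ distinct zeros and poles in $\C$.
\end{itemize}
Indeed, the numerator of $f'/f$ is divisible by $L^{m-1}$, and its degree is smaller than the number of zeros and poles.

Since $C$ is a complete intersection, the quotient of $H^*(C)$ by the annihilator of $L$ is $\Q[L]/(L^p)$. Let $A(L)$ and $A'(L)$ be the polynomials of degree smaller than $p$ that represent $c(Q)$ and $c(F^\vee)$ in it. They are nonconstant, and
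\begin{equation}\label{eq:AA}
A(L)A'(-L)\equiv1\pmod{L^p}.
\end{equation}
The class $c_j(Q)$ is the push-forward from $\P_*(F|_C)$ of the $(\rk F-1+j)$-th power of the hyperplane class of $Z_x$. So $\deg A\leq b$, and likewise $\deg A'\leq b'$.

Let $t$ and $t'$ be the codimensions in $\P^{n-1}$ of the linear spans of $B$ and $B'$. The codimensions of $B$ and $B'$ in their spans are $g=b+q-t$ and $g'=b'+q-t'$. Lemma \ref{lem:span} below gives $t+t'\geq n$, hence
\begin{equation}\label{eq:gg}
g+g'\leq2q-1.
\end{equation}

The normal bundle of $B$ in $\P_*(F|_C)$ is trivial, and it is an extension of $N_{B/C}$ by $F|_B/\cO$. So $c(N_{B/C})=c(Q)|_B$. Let $\Gamma(L)=\prod_i\prod_{j=2}^{d_i}(1+jL)$ be the total Chern class of $N_C$; it has degree $q$, and $\Gamma(\pm1)\neq0$. The normal bundle of $B$ in its span has rank $g$ and total Chern class $c(Q)\Gamma(1+L)^{-t}$. Multiply its Chern classes above degree $g$ by $L$, and use $L^{p-b}|_B\neq0$. Doing the same for $B'$, we obtain
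\begin{equation}\label{eq:B}
A\Gamma\equiv(1+L)^tG\pmod{L^{p-b}},\qquad A'\Gamma\equiv(1+L)^{t'}G'\pmod{L^{p-b'}},
\end{equation}
with polynomials $G,G'$ of degrees at most $g,g'$ and constant term $1$.

Suppose first that $2b+q\geq p$. Then $b'\leq(p+3q)/2$, so $p-b'>4q+1$. By (\ref{eq:AA}) and (\ref{eq:B}),
$$\frac{(1+L)^t(1-L)^{t'}G(L)G'(-L)}{\Gamma(L)\Gamma(-L)}\equiv1\pmod{L^{p-b'}}.$$
The left side vanishes at $1$ or $-1$, so it is nonconstant. By (\ref{eq:gg}) it has at most $4q+1$ distinct zeros and poles. This contradicts $(*)$.

Hence $2b+q<p$. Both sides of the first congruence in (\ref{eq:B}) have degree at most $b+q<p-b$, so they are equal. Thus $(1+L)^t$ divides $A$, and the quotient has degree at most $b-t=g-q\leq q-1$. So $A$ has at most $q$ distinct roots. Now $(*)$ and (\ref{eq:AA}) give $q+b'\geq p$. Therefore $b\leq p+q-b'\leq2q$.
\end{proof}

\begin{lem}\label{lem:span}
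With the notation above, $t+t'\geq n$.
\end{lem}

\begin{proof}
Let $Z$ be the normalization of the image of $\P_*(F)$ in $\P_*(E)$. The subbundles $\cO\subset E|_\ell$ form a proper covering family of irreducible curves on $Z$. By \cite[IV.4.16]{K}, the general classes of points joined by chains of these curves are the fibers of a proper morphism defined on an open subset of $Z$.

Let $\Phi$ be the class of a general point $z=(x,v)$. It is a projective variety, smooth at $z$. All curves in $\Phi$ are numerically proportional to those of the family \cite[IV.3.13.3]{K}. So the tautological line subbundle of $E$ is numerically trivial on $\Phi$, and $\Phi\to X$ is finite. The lifts through $z$ of the lines of $B$ lie in $\Phi$. Hence the image of $T_z\Phi$ in $T_xX$ contains the cone over $B$, and $\dim\Phi\geq n-t$.

In the same way $E^\vee(-1)$ gives $\Phi'$, through a general point $z'=(x,h)$, with $\dim\Phi'\geq n-t'$. We have $h(v)\neq0$, for otherwise $F_y\subset F_{y'}$ for all $y,y'\in C$, and $F$ would be constant.

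On $\Phi\times_X\Phi'$, pair the two tautological subbundles. This gives a map from a numerically trivial line bundle to the antiample bundle $\cO_X(-1)$, and the map is nonzero at $(z,z')$. So no curve of $\Phi\times_X\Phi'$ passes through $(z,z')$. Since $X$ is smooth, $\dim\Phi+\dim\Phi'\leq n$.
\end{proof}

\subsection{Bundles with three degrees}

\begin{prop}\label{prop:three}
There is no minimal bundle with degrees $1,0,-1$ and $m_1+m_{-1}\leq q+1$.
\end{prop}

\begin{proof}
Let $E$ be one. We use the notation of Lemma \ref{lem:monad}, and we put $\cV=F^1|_C(1)$ and $\cV'=Q^\vee|_C(1)$.

\medskip
{\it Step 1. We have $m_1=m_{-1}=:k$, and $R_1=(T-\sigma)^{\mu}$, $R_2=T^\mu$ for some $\mu\leq k$.}

Suppose that $\mu_d>0$ for some $|d|\geq2$, and take $|d|$ maximal. Dualizing if necessary, we may assume $d>0$. Put $M=\sum_{e\neq0}\mu_e\leq q+1$. On $\cU$ we have
$$P_E(T)\prod_{e\neq0}(T+e\xi)^{\mu_e}=T^{r+M},$$
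and $P_Q(T)=P_2(T+\eta)$ divides $P_E(T)$. Evaluate at $T=-\lambda$, where $\lambda=(d-1)\xi+\eta$. There $R_2(T+\eta)=0$, so $P_2(T+\eta)R_1(T+\eta)=0$. It follows that
$$\lambda^{r+M}\,R_1\big(-(d-1)\xi\big)=0.$$
Up to sign, the factors of this product are $\lambda=(d-2)\xi+\sigma$ and classes $(d+i-j-1)\xi+(j+1)\sigma$ with $i\geq0$ and $0\leq j<d$. There are at most $n-1+2(q+1)\leq\dim\cM$ of them. Since $\xi$ and $\sigma$ are nef and $\xi\sigma^{\dim\cM}>0$, the product is nonzero, a contradiction.

So $c(E)=(1+H)^{-\mu_1}(1-H)^{-\mu_{-1}}$. If $\mu_1\neq\mu_{-1}$, every coefficient of this series is nonzero, whereas $c_n(E)=0$. Hence $\mu_1=\mu_{-1}=:\mu$, and the claim follows from Lemma \ref{lem:chern}. Comparing first Chern classes in $P_1R_2=P_2R_1$, we also get
\begin{equation}\label{eq:deg}
c_1(\cV)+c_1(\cV')=(k-\mu)L.
\end{equation}

\medskip
{\it Step 2. For general $y\in C$ and $a\in T_yC$, let $\phi(a)=\theta_a\theta_a:F^1_y\to Q_y$. Then $\Delta(a)=\det\phi(a)$ is irreducible on a general three-dimensional subspace of $T_yC$.}

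We first claim that $a\mapsto\theta_au$ has rank at least $p-2k$ for {\it every} nonzero $u\in F^1_y$. Otherwise there is a $p$-dimensional subvariety $Y\subset\P_*(F^1|_C)$, dominating $C$, along which this fails. The fibers of $\P_*(F^1|_C)\to\P_*(E_x)$ have dimension less than $k$. Indeed, $F^1$ has a nowhere vanishing section on them, while $c_k(F^1|_C)$ is a nonzero multiple of $L^k$. So $Y\to\P_*(E_x)$ has generic rank greater than $p-k$. Dividing by the tangent space to $\P_*(F^1_y)$ lowers the rank by less than $k$, and gives the map $a\mapsto\theta_au$. This contradiction proves the claim. The same holds for $E^\vee$.

For nonzero $u\in F^1_y$ and $h\in Q_y^\vee$, consider the symmetric form
$$\phi_{u,h}(a,a')=h(\theta_a\theta_{a'}u).$$
By the claim, its rank is at least $2(p-2k)-m_0\geq p-q-2k$. Since $2k\leq q+1$, the union $S$ of the kernels of all these forms has dimension at most $q+4k-2\leq3q\leq p-3$.

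Let $a\notin S$ be such that $\phi(a)$ has corank $s\geq1$. Consider the linear map
$$\ker\phi(a)\otimes\ker\phi(a)^\vee\longrightarrow T_y^\vee C,\qquad u\otimes h\longmapsto\phi_{u,h}(a,\cdot).$$
It kills no nonzero decomposable tensor, so its rank is at least $2s-1$. Its image annihilates the tangent space to the locus of corank $s$. Hence, outside $S$, that locus has codimension at least $2s-1$, and $d\Delta\neq0$ where $s=1$. So $\Delta\neq0$, and the scheme $\Delta=0$ is smooth outside a subset of codimension at least three in $T_yC$. By Bertini's theorem, $\Delta$ defines a smooth plane curve on a general three-dimensional subspace.

\medskip
{\it Step 3. The bundles $\cV$ and $\cV'$ are trivial.}

We restrict to the locus where the tangent spaces of $C$ contain given vectors, a device used in \cite{BO} for symmetric differentials. Lift the subspace of Step 2 to a three-dimensional subspace $\Lambda$ of the affine tangent space $\widehat T_yC\subset T_xX$. The locus $\{y':\Lambda\subset\widehat T_{y'}C\}$ is cut out by three sections of $N_C(-1)$. Since $p>3q$, it contains a complete curve through $y$. Let $D$ be the normalization of this curve.

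Each $o\in\Lambda$ gives a section of $T_C(-1)|_D$, hence a map $\phi(o):\cV|_D\to\cV'^\vee|_D$. For general $o$ its determinant is nonzero at $y$. By (\ref{eq:deg}) and $\mu\leq k$, we get $\mu=k$, and this $\phi(o)$ is an isomorphism. In particular $P_i|_C=R_i|_C$, so the Chern classes of $\cV$ and $\cV'$ vanish.

Suppose that the isomorphic bundles $\cV|_D$ and $\cV'^\vee|_D$ are not semistable. Then every $\phi(o)$ maps the maximal destabilizing subbundle of the first into that of the second. This makes $\Delta|_\Lambda$ reducible, against Step 2. So both are semistable, of degree zero, and so are their exterior powers.

A subsheaf of $\cV$ of rank $j$ and positive degree would give a map $\cO_C(e)\to\bigwedge^j\cV$ with $e>0$. It would be nonzero at a general $y$, hence on $D$, which is impossible. Thus $\cV$ is semistable on $C$, and likewise $\cV'$. A semistable bundle with vanishing Chern classes is an iterated extension of unitary flat bundles \cite[Thms.~1, 2]{Si}. Since $C$ is simply connected, $\cV$ and $\cV'$ are trivial.

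\medskip
{\it Step 4. Some quadric containing $X$ is degenerate on the general tangent space of $X$.}

Nonzero sections $u$ of $\cV$ and $h$ of $\cV'$ give maps $\cO_C(-1)\to E_x\otimes\cO_C$ and $\cO_C(-1)\to E_x^\vee\otimes\cO_C$. As $C$ is linearly normal, these are linear maps $\alpha:T_xX\to E_x$ and $\beta:T_xX\to E_x^\vee$. The bilinear form
$$\omega(v,v')=\langle\beta(v),\alpha(v')\rangle$$
on $T_xX$ has rank at most $r<n$.

For $y$ in the cone over $C$ we have $\alpha(\widehat T_yC)\subset F^0_y$, and $\beta(y)$ kills $F^0_y$. So $y\mapsto\omega(y,\cdot)$ is a section of $N_C^\vee(2)=\bigoplus_{i,j}\cO(2-j)$. All such sections are combinations of the differentials of the $f_{i2}$. Therefore
$$\omega=\sum\nu_i\Hess_xf_i|_{T_xX}\qquad\text{for a unique }\nu\in\C^c.$$
Differentiating the relation $\langle\beta(y),F^0_y\rangle=0$ shows that $\omega$ induces $-\phi_{u(y),h(y)}$ on $T_yC$. In particular $\nu\neq0$. Let $\Sigma_x\subset\P^{c-1}$ be the variety of all $[\nu]$ obtained in this way.

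Let $\ell$ be a general line and $A_\ell=H^0(N_{\ell/X}(-1))$. For general $x\in\ell$, this space is identified with $T_{[\ell]}C$ up to a scalar. Since $\theta$ is constant along $\ell$, the cone of forms $\phi_{u,h}$ on $A_\ell$ does not depend on $x$. The Hessians of the $f_i$ along $\ell$ define a map
$$S^2A_\ell\longrightarrow\bigoplus_iH^0\big(\cO_\ell(d_i-2)\big).$$
In the expansion at $x$, its components are the Hessians of the $f_{ij}$ at $[\ell]$. So it is the second fundamental form of $C$, and it is surjective.

Hence the cone of functionals $(\nu_i\,{\rm ev}_x)_i$ on the target, for $[\nu]\in\Sigma_x$, does not depend on the general $x\in\ell$. When $d_i>2$, evaluations at distinct points are linearly independent. So $\nu_i=0$ whenever $d_i>2$, and $\Sigma_x$ is constant along $\ell$. The rational map $x\mapsto\Sigma_x$ to the Chow variety is defined along a general line and contracts it. As $X$ has Picard number one, this map is constant.

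We obtain a fixed quadric $\sum\nu_if_i$ containing $X$, whose polar form has generic rank $\rho$ on $T_X(-1)$, with $0<\rho<n$.

\medskip
{\it Step 5. Conclusion.}

Let $I$ be the quotient of $T_X(-1)$ by the kernel of this form. Then $I$ injects into $I^\vee\subset\Omega_X(1)$, so $\deg I^\vee\geq0$. Taking determinants, we find a nonzero $\psi\in H^0(\Omega_X^\rho(\rho))$. This is a $\rho$-form of weight $\rho$ on the punctured affine cone over $X$, killed by contraction with the Euler field $\epsilon$.

The cone is an isolated complete intersection singularity of dimension $n+1$. So its module of K\"ahler $\rho$-forms has depth at least $n+1-\rho\geq2$ at the vertex \cite[Lemma~1.8]{G}. Thus $\psi$ is the restriction of a polynomial $\rho$-form of weight $\rho$. Such a form has constant coefficients, so $d\psi=0$. Cartan's formula now gives
$$\rho\,\psi=d\,i_\epsilon\psi+i_\epsilon\,d\psi=0,$$
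a contradiction.
\end{proof}

\end{document}
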